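\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\title{Bulk limit of the Laguerre ensemble in total variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\vfi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\ev}{\mathbb E}
\newcommand{\FF}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\KK}{\mathcal K}
\newcommand{\ii}{\mathrm i}
\newcommand{\Op}{O_\prec}
\newcommand{\TV}{\operatorname{TV}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Sineb}{\operatorname{Sine}_\beta}

\begin{document}
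\maketitle

\begin{abstract}
We show that the $\beta$-Laguerre ensemble, unfolded around a point $E$ of its spectrum, is within total variation distance $C(L/N)^{\min(1,2/\beta)-\eps}$ of the $\Sineb$ process on the window $(-L,L)$. Here $N$ is the smaller of the Marchenko--Pastur counts of eigenvalues on the two sides of $E$, and $C$ depends only on $\beta>0$ and $\eps>0$. The exponent $\min(1,2/\beta)$ and the range $L=o(N)$ are optimal. The same bound holds for the $\beta$-Hermite ensemble and for regular one-cut analytic potentials.
\end{abstract}

\section{Introduction}

The eigenvalues of the Gaussian sample covariance matrices of Wishart \cite{Wishart} belong to the family of laws on $(0,\infty)^n$ with density proportional to
\begin{equation}\label{eq:Lag}
\prod_{i<j}|\lambda_i-\lambda_j|^\beta\prod_{i=1}^n\lambda_i^{\frac\beta2(m-n)-1}\exp(-\beta\lambda_i/2).
\end{equation}
For $\beta>0$ and real $m>n$ this is the $\beta$-Laguerre ensemble, and we write $\Lambda$ for its set of points. To first order the points follow the Marchenko--Pastur density, which we normalize to have mass $n$:
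\begin{equation}\label{eq:MP}
\sigma(\lambda)=\frac{\sqrt{(\lambda-\lambda_-)(\lambda_+-\lambda)}}{2\pi\lambda}\,1_{[\lambda_-,\lambda_+]}(\lambda),\qquad \lambda_\pm=(\sqrt m\pm\sqrt n)^2 .
\end{equation}

Valk\'o and Vir\'ag \cite{carousel} constructed the stationary point process $\Sineb$ as the bulk limit of the $\beta$-Hermite ensemble. In this paper it is scaled to have intensity one. The Laguerre ensemble has the same bulk limit.

\begin{theorem}[Jacquot and Valk\'o \cite{JV}]\label{thm:JV}
Let $m/n\to\alpha\in[1,\infty)$ and $E=x_0n$, where $(\sqrt\alpha-1)^2<x_0<(\sqrt\alpha+1)^2$. Then $\sigma(E)(\Lambda-E)\Rightarrow\Sineb$.
\end{theorem}

This is a statement about a bounded number of eigenvalues, and it comes with no rate. The general version in \cite{JV} allows $m/n\to\infty$ and lets $E$ approach an edge, but it excludes the case $m/n\to1$, $E/n\to0$. We prove one inequality that covers all parameters, gives a rate, and determines how many consecutive eigenvalues can be described by $\Sineb$ at once.

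For $E\in(\lambda_-,\lambda_+)$ define the unfolded process and the effective size by
\[
X=\Big\{\int_E^\lambda\sigma:\ \lambda\in\Lambda\Big\},\qquad N=\min\Big(\int_{\lambda_-}^E\sigma,\ \int_E^{\lambda_+}\sigma\Big).
\]
Let $\TV_L$ denote the total variation distance between the laws of two point processes restricted to $(-L,L)$, and put
\[
\theta=\min(1,2/\beta).
\]

\begin{theorem}[Bulk limit in total variation]\label{thm:main}
For every $\beta>0$ and $\eps>0$ there is $C=C(\beta,\eps)$ such that, for all $m>n$, $E\in(\lambda_-,\lambda_+)$ and $1\le L\le N$,
\begin{equation}\label{eq:main}
\TV_L(X,\Sineb)\le C\,(L/N)^{\theta-\eps}.
\end{equation}
\end{theorem}

Thus on any window of length $o(N)$ the two processes can be coupled to coincide exactly, with probability tending to one. On a fixed window the rate is $N^{-\theta+\eps}$. Since the unfolding is asymptotically linear on fixed windows, we also obtain the following.

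\begin{corollary}\label{cor:weak}
For arbitrary sequences of parameters with $N\to\infty$ we have $\sigma(E)(\Lambda-E)\Rightarrow\Sineb$.
\end{corollary}

\begin{remark}
Let $m/n\to1$ and $E\le n$, and put $u=\sqrt n(\sqrt E-\sqrt{\lambda_-})$. Then $N\asymp u^{3/2}(u+m-n)^{-1/2}$. If $m-n$ is bounded away from zero, the condition $N\to\infty$ therefore reads $u(m-n)^{-1/3}\to\infty$. Since $\sqrt{n\lambda_-}\le(m-n)/2$, this contains the range conjectured in Subsection 2.2 of \cite{JV}.
\end{remark}

The next theorem shows that (\ref{eq:main}) fails for every exponent larger than $\theta$, and that the distance does not tend to zero on windows proportional to $N$.

\begin{theorem}[Optimality]\label{thm:lower}
Fix $\beta>0$, $\alpha>1$ and $x_0\in((\sqrt\alpha-1)^2,(\sqrt\alpha+1)^2)$ with $x_0\ne\beta(\alpha-1)/2$. Let $m=\alpha n+2/\beta$ and $E=x_0n$. There is $c>0$ such that
\[
\liminf_{n\to\infty}\TV_{tN}(X,\Sineb)\ge c\,t^\theta\qquad\text{for all }0<t\le1 .
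\]
\end{theorem}

We do not know whether $\eps$ can be removed from (\ref{eq:main}). For $\beta<2$ the lower bound comes from the first correction to the mean density, so it is specific to unfolding by (\ref{eq:MP}).

Theorem \ref{thm:main} is a special case of Theorem \ref{thm:second} below, whose only probabilistic hypothesis is a local law near $E$. That theorem also covers the Hermite ensemble and one-cut analytic potentials.

Much is known about local limits of $\beta$-ensembles. The edge limits of (\ref{eq:Lag}) were found in \cite{RRV,RR}, and the remaining case was settled by Li, Valk\'o and Xu \cite{LVX}. Holcomb \cite{Holcomb} obtained $\Sineb$ as a limit of the hard edge process. Bulk universality for general potentials is due to Bourgade, Erd\H os and Yau \cite{BEY}; see also \cite{Shch,BFG,LSY}. Recent work characterizes $\Sineb$ by loop equations \cite{BH}, or by the DLR equations of \cite{DHLM}; see Assiotis \cite{A1} and Chabredier and Lebl\'e \cite{CL}.

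The closest quantitative result we know for general $\beta$ is the coupling of the circular ensemble with $\Sineb$ in \cite{VVcirc}. It bounds the distances between corresponding points, rather than total variation. To our knowledge, neither a polynomial total variation rate nor convergence on all windows of length $o(N)$ was known for general $\beta$, even for the Hermite ensemble. The exponent $\theta$ has appeared in related questions. For even $\beta$ the mean density has oscillations of relative size $n^{-2/\beta}$ \cite{DF}, and the truncated pair correlation of $\Sineb$ decays with exponent $2\theta$ \cite{A2}; see also \cite{QV,DM}.

Our proof uses the Gibbs structure of (\ref{eq:Lag}), and Theorem \ref{thm:JV} serves only to identify the limit. Several tools are borrowed. The comparison of conditioned ensembles comes from \cite{BEY}, changes of variables from \cite{Joh,Shch,BFG}, and the method for the local law from Bourgade, Mody and Pain \cite{BMP}. Translating a window by a slowly decaying displacement is the classical device of \cite{MS,FP}, applied to the log-gas in \cite{AS,CL}. The total positivity of ordered eigenvalue densities is also classical \cite{KR}. The main new step is Proposition \ref{prop:swap}. It combines total positivity with two changes of variables to exchange the interiors of two configurations at almost no cost.

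Section \ref{s:prep} states the general theorem and fixes notation. Section \ref{s:proof} reduces that theorem to propositions proved in Sections \ref{s:cond}--\ref{s:long}. Theorem \ref{thm:lower} is proved in Section \ref{s:lower}, and the Appendix contains two deterministic lemmas.

\section{Preparatory steps}\label{s:prep}

\subsection{Regular ensembles}

Let $\lambda_1<\dots<\lambda_n$ have density proportional to $\prod_{i<j}(\lambda_j-\lambda_i)^\beta\prod_i\exp(-\beta V(\lambda_i))$, where $V$ may depend on $n$ and may take the value $+\infty$. We call the ensemble \emph{regular at $E$ with size $N$} if there are $b>0$ and a function $\sigma$ with the following properties. Both $V$ and $\sigma$ are analytic in the disc $|z-E|<b$ and real on its real diameter, and in this disc
\begin{gather}
b\,\sigma(E)\ge20N,\qquad |\sigma(z)/\sigma(E)-1|\le1/2,\label{eq:reg}\\
\Big\|\sum_i\frac1{z-\lambda_i}-V'(z)+\ii\pi\sigma(z)\Big\|_p\le\frac{C_p}{\Im z}\qquad(\Im z>0,\ p\ge1).\label{eq:ll}
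\end{gather}
Here $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The unfolded process is $X=\{\int_E^{\lambda_i}\sigma:|\lambda_i-E|<b\}$.

\begin{theorem}\label{thm:second}
For an ensemble that is regular at $E$ with size $N$, the bound (\ref{eq:main}) holds for $1\le L\le N$. The constant depends only on $\beta$, $\eps$ and the sequence $(C_p)$.
\end{theorem}

\begin{remark}
Let $V=nV_0/2$, where $V_0$ satisfies assumptions (A1)--(A4) of \cite{BMP}: it is analytic, grows suitably, and has a non-critical one-cut equilibrium density $\varrho$. Theorem 1.1 of \cite{BMP} bounds the $L^p$ distance between the empirical and the equilibrium Stieltjes transforms by $C_p/(n\Im z)$ near any interior point $E$ of the support. This is (\ref{eq:ll}) with $\sigma=n\varrho$. Hence (\ref{eq:main}) holds for these ensembles, including the Hermite ensemble, with $N$ proportional to $n$.
\end{remark}

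\subsection{The local law for the Laguerre ensemble}

Theorem \ref{thm:main} follows from Theorem \ref{thm:second} and the next lemma, because (\ref{eq:main}) is trivial when $L/N$ is bounded below. The proof adapts the moment argument of \cite{BMP}.

\begin{lemma}\label{lem:Lag}
With $\sigma$ and $N$ as in the Introduction, the Laguerre ensemble is regular at $E$ with size $N/600$, and the constants $C_p$ depend only on $\beta$ and $p$.
\end{lemma}

\begin{proof}
Put $a=m-n$, $\delta=\min(E-\lambda_-,\lambda_+-E)\le E$ and $b=\delta/10$. The second condition in (\ref{eq:reg}) is immediate from (\ref{eq:MP}). If $E$ is closer to $\lambda_+$, then $\sigma\le\sqrt2\,\sigma(E)$ on $(E,\lambda_+)$. Otherwise $\sigma(\lambda)\le\sigma(E)\sqrt{2\delta/(\lambda-\lambda_-)}$ on $(\lambda_-,E)$, because $(\lambda-\lambda_-)/\lambda\le\delta/E$. In both cases $N\le3\delta\sigma(E)$, which gives the first condition.

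Let $|z-E|<b$ and $y=\Im z>0$. Set
\[
s=\sum_i\frac1{z-\lambda_i},\qquad s_\pm=\frac12-\frac a{2z}\pm\ii\pi\sigma(z),\qquad \Xi=s-s_-,\qquad Q=|s-s_+|,
\]
and $P=(s-s_+)(s-s_-)=s^2+(a/z-1)s+n/z$. Integration by parts against the vector field $\lambda/(z-\lambda)$, which vanishes at $0$, gives
\begin{equation}\label{eq:loop}
\ev\Big[G\Big(P+\big(1-\tfrac2\beta\big)s'-\frac{2s}{\beta z}\Big)\Big]=-\frac2\beta\,\ev\sum_i\Big(\frac1{z-\lambda_i}-\frac1z\Big)\partial_iG
\end{equation}
for bounded smooth $G$ with bounded derivatives.

Since $\Im s<0$ and $\Im s_+\ge\pi\sigma(E)/2$, we have $Q\ge|\Im s|+\sigma(E)$. Also $|s_+-s_-|\le C\sigma(E)$. Therefore
\[
|\Xi|\le CQ,\qquad Q\le C(|P|^{1/2}+\sigma(E)),\qquad |s'|\le Q/y,\qquad \sum_i|\partial_iP|\le CQ^2/y .
\]
From $s_+s_-=n/z$ we get $|s_-|\le\sqrt{n/|z|}+C\sigma(E)$. As $\sigma(E)\ge c\sqrt{\delta n}/E$ and $y\le\delta\le E$, this yields $|s/z|\le CQ/y$.

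Take $G=P^{p-1}\bar P^p$ in (\ref{eq:loop}), with $p$ a positive integer. Then
\[
\ev|P|^{2p}\le C_p\,\ev\big[|P|^{2p-1}Q/y+|P|^{2p-2}Q^2/y^2\big].
\]
H\"older's inequality gives $\|P\|_{2p}\le C_p\|Q\|_{2p}/y$, and hence $\|P\|_{2p}\le C_p(\sigma(E)/y+y^{-2})$. Now $|\Xi|\le C\min(|P|/\sigma(E),|P|^{1/2})$. Using the first bound when $y\sigma(E)\ge1$ and the second otherwise, we get $\|\Xi\|_{2p}\le C_p/y$. The variable in (\ref{eq:ll}) equals $\Xi-1/(\beta z)$.
\end{proof}

\subsection{Gases and their fields}

The proof of Theorem \ref{thm:second} runs along a sequence with $N\to\infty$, and every object may depend on the index of the sequence. We write $A\prec B$, or $A=\Op(B)$, if $|A|\le N^{o(1)}B$. The letters $C,c$ denote constants, and they never hide a factor $N^{o(1)}$. An event is \emph{negligible} if its probability is $O(N^{-p})$ for all $p$. Its complement is then \emph{overwhelming}.

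A statement proved for all sequences holds uniformly over any family in which the hypotheses are uniform, since one can select a nearly worst member. We apply this to families of conditional laws. Note that an overwhelming event stays overwhelming under conditioning, outside a negligible set of conditions.

Fix $\kappa\in(0,1/64)$ and let $\eta=N^{-2\kappa}$. A \emph{scale} is a number $R\in[N^{32\kappa},N]$, so that $R^{-1/16}\le\eta$. At scale $R$ we consider configurations $x=(x_1<\dots<x_k)$ with $k-2R\prec1$. We use a width $r$ with $R^{3/4}\le r\prec R^{3/4}$, and we set
\begin{gather*}
r_1=R^{7/8},\qquad d(t)=R-|t|,\qquad D(t)=\max(d(t),r),\\
\gamma_i=i-\tfrac{k+1}2,\qquad D_i=D(\gamma_i),\qquad \xi_i=x_i-\gamma_i,\qquad W=\{i:d(\gamma_i)\ge r_1\}.
\end{gather*}
A label $i$ is \emph{inner} if $d(\gamma_i)\ge2r$. Let $\Omega_M$ be the convex set of configurations with $\max|\xi_i|\le M$. An estimate holds \emph{for rigid $x$} if it holds uniformly on $\Omega_M$ for every $M\prec1$. Let $\omega$ be a smooth cutoff that vanishes on $\{d\le r/2\}$, equals $1$ on $\{d\ge r\}$, and satisfies $|\omega^{(j)}|\le C_jr^{-j}$.

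A \emph{field} is a smooth function $e$ on $\R$ with $e^{(j)}\prec D^{-1-j}$ for $0\le j\le3$. Its size is
\[
[e]=R^{-1/2}\int_{-R}^R\big(d^{1/2}|e|+d^{3/2}|e'|+d^{5/2}|e''|\big)\,dt\prec1,
\]
and the associated energy is
\[
H_e(x)=-\sum_{i<j}\log(x_j-x_i)+\sum_iU(x_i),\qquad U'(t)=\omega(t)\log\frac{R+t}{R-t}-e(t).
\]

\begin{definition}
A nonnegative function $f$ on configurations \emph{has field $e$} if, for rigid $x,x'$ that differ only at inner labels,
\begin{equation}\label{eq:gas}
f(x')=f(x)\exp\Big\{\beta H_e(x)-\beta H_e(x')+\Op\Big(\sum_i\Big(\frac r{D_i^2}+\frac\eta R\Big)|x_i'-x_i|\Big)\Big\}.
\end{equation}
A \emph{gas} at scale $R$ is a probability measure whose density has a field, and for which $\Omega_M$ is overwhelming for some $M\prec1$.
\end{definition}

Nothing is assumed about the dependence of $f$ on the non-inner particles. If only particles in $[-3R/4,3R/4]$ are moved, the error in (\ref{eq:gas}) is $\Op(\eta)$. A gas remains a gas when $r$ is enlarged by a factor $N^{o(1)}$, and we do this without comment.

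Let $j\prec1$ be a nonnegative integer. We can condition a gas on its first $j$ particles, condition it on its last $j$ particles, or translate it by $j$. Outside a negligible set of conditions each operation gives a gas, with respective fields
\begin{equation}\label{eq:freeze}
e+\frac{j\omega}{R+t},\qquad e-\frac{j\omega}{R-t},\qquad e+\frac{j\omega}{R+t}+\frac{j\omega}{R-t}.
\end{equation}
Indeed, by Taylor's formula these describe the force on an inner particle up to $\Op(D^{-2})$.

\subsection{Two inequalities}

We write $\wedge$ and $\vee$ for the coordinatewise minimum and maximum. The first inequality is the four functions theorem.

\begin{theorem}[Ahlswede and Daykin \cite{AD}; Karlin and Rinott \cite{KR}]\label{thm:four}
Let $f_1,\dots,f_4\ge0$ be measurable on $\R^k$, and suppose that $f_1(x)f_2(y)\le f_3(x\wedge y)f_4(x\vee y)$ for all $x,y$. Then $\int f_1\int f_2\le\int f_3\int f_4$.
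\end{theorem}

For the second, let $\FF_0\supset\dots\supset\FF_l$ be $\sigma$-fields, let $0\le F\le1$, and let $G$ be bounded. Write $F_j,G_j$ for the conditional expectations given $\FF_j$. By orthogonality of martingale increments, for any constant $c_0$,
\begin{equation}\label{eq:cov}
\ev|\Cov(F,G\mid\FF_l)|\le\|G-G_0\|_2+\sum_{j=1}^l\|F_{j-1}-c_0\|_2\,\|G-G_j\|_2 .
\end{equation}
Moreover $\|G-G_j\|_2\le\|G-G'\|_2$, where $G'$ is a conditionally independent copy of $G$ given $\FF_j$.

\section{The main steps of the proof of Theorem \ref{thm:second}}\label{s:proof}

Conditioning on the eigenvalues outside a box produces a gas, up to a quadratic weight caused by the unfolding (Section \ref{s:cond}). A smooth change of variables turns any field into any other (Section \ref{s:transport}). Gases with the same field nearly coincide away from the boundary (Section \ref{s:layer}). On a smaller window the change of variables is almost a translation, and translations barely change the law (Section \ref{s:phase}). This compares two gases with an error $N^{-\kappa+o(1)}$. The remaining work is to remove this error for short windows and the quadratic weight for long ones.

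\begin{proof}[Proof of Theorem \ref{thm:second}]
Suppose that the theorem fails for some $\eps\in(0,\theta)$. Then there is a sequence of ensembles with common constants $C_p$, and a sequence of windows, such that
\begin{equation}\label{eq:contra}
(N/L)^{\theta-\eps}\,\TV_L(X,\Sineb)\to\infty .
\end{equation}
In particular $L/N\to0$ and $N\to\infty$.

Let $Y$ be the unfolded Laguerre ensemble with parameters $n'$, $m'=2n'$ and $E'=3n'$, independent of $X$. By Theorem \ref{thm:JV}, $Y\Rightarrow\Sineb$ as $n'\to\infty$. Total variation is lower semicontinuous under weak convergence, and $\Sineb$ almost surely has no point at $\pm L$. So we can choose $n'$ so large that $Y$ is regular with size $N^2$ and
\[
\TV_L(X,\Sineb)\le\TV_L(X,Y)+1/N .
\]
After passing to a subsequence, either $L=N^{1-o(1)}$, or $L\le N^{1-c}$ for a fixed $c>0$. In the first case Proposition \ref{prop:long} gives $\TV_L(X,Y)\le C(L/N)^{\theta-\eps}$, which contradicts (\ref{eq:contra}).

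In the second case choose $\kappa<c\eps/64$, and let $R=\lfloor N^{1-\kappa}\rfloor$ and $L'=\max(L,N^{32\kappa})$. By Proposition \ref{prop:cond}, outside a negligible event, the $2R$ central particles of $X$ conditionally form a gas at scale $R$. The same holds for $Y$. Proposition \ref{prop:short} then gives
\[
\TV_L(X,Y)\le\TV_{L'}(X,Y)\prec(L'/R)^\theta\prec N^{33\kappa}(L/N)^\theta .
\]
Since $(N/L)^\eps\ge N^{c\eps}$, this also contradicts (\ref{eq:contra}).
\end{proof}

\section{Conditional laws}\label{s:cond}

Let the ensemble be regular with size $N$. Throughout the paper $\psi[s,t]=(\psi(s)-\psi(t))/(s-t)$ denotes a divided difference.

\subsection{The counting function}

The divided differences of $z\mapsto\int_E^z\sigma$ lie within $\sigma(E)/2$ of $\sigma(E)$. So this map has an analytic inverse $\Phi$ on $|z|<10N$, with $\sigma(E)|\Phi'|\asymp1$ and $\sigma(E)\Im\Phi(z)\asymp\Im z$. By Cauchy's estimates, the derivatives of order $j\ge1$ of
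\[
\KK(z,w)=\log\Phi[z,w]
\]
are $O(N^{-j})$ for $|z|,|w|\le5N$. Define
\[
\mathfrak m(z)=\Phi'(z)\Big(\sum_i\frac1{\Phi(z)-\lambda_i}-V'(\Phi(z))\Big).
\]
This function is real on the real axis and has poles of residue one at the points of $X$. By (\ref{eq:ll}), $\|\mathfrak m(z)+\ii\pi\|_p\le C_p/\Im z$.

Let $\mathcal N$ be the integer valued, right continuous function that jumps by one at each point of $X$. Fix its additive constant by requiring that the mean of $h(t)=t-\mathcal N(t)$ over $[2N,3N]$ lie in $[0,1)$. We claim that
\begin{equation}\label{eq:h}
\Big\|\int_s^th\Big\|_p\le C_p\,(t-s)\log\frac{12N}{t-s},\qquad-3N\le s<t\le3N .
\end{equation}
Let $\Pi$ be the primitive of $\mathfrak m+\ii\pi$ in the upper half disc with $\Pi(\ii N)=0$. Then $\|\Pi(z)\|_p\le C_p\log(12N/\Im z)$ for $|z|\le3N$. Also $\Im\Pi(t+\ii0)=\pi(h(t)-h_0)$ for a random constant $h_0$. Deforming $[s,t]$ into a semicircle proves (\ref{eq:h}) for $h-h_0$. The case $[s,t]=[2N,3N]$ gives $\|h_0\|_p\le C_p$, and the claim follows.

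Since $h(t)-t$ is nonincreasing, (\ref{eq:h}) for unit intervals and Markov's inequality show that $\{\sup_{|t|\le2N}|h|\le M\}$ is overwhelming for some $M\prec1$. From now on moment bounds are understood after discarding a negligible event.

Give the label $i$ to the point $x_i$ at which $\mathcal N$ jumps to $i$, and extend the labels consecutively to all eigenvalues. For an integer scale $R$, call the particles with $-R<i\le R$ \emph{free}. They form a configuration with $k=2R$, sites $\gamma_i=i-1/2$ and displacements $\xi_i=x_i-\gamma_i$. Put
\[
|\xi|_R=\frac1R\max_{-R\le s<t\le R}\Big|\sum_{s<i\le t}\xi_i\Big| .
\]
The sum equals $\int_s^th+O(M^2)$. Write $[s,t]$ as a union of dyadic subintervals of $[-R,R]$, at most two from each generation. For $p\ge2$, (\ref{eq:h}) then gives
\begin{equation}\label{eq:xi}
\big\||\xi|_R\big\|_p\le C_p\sum_{l\ge0}2^{l/p-l}\Big(l+\log\frac{2N}R\Big)\le C_p\log\frac{2N}R .
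\end{equation}

\subsection{The field of the exterior}

Let $\FF^X_R$ be generated by the eigenvalues that are not free, together with their labels. Define
\[
q(x)=\frac\beta2\sum_{i,j\in W}\partial_1\partial_2\KK(\gamma_i,\gamma_j)\,\xi_i\xi_j .
\]
Summation by parts in both indices shows that
\begin{equation}\label{eq:q}
|q(x)-q(x')|\le C(R/N)^2\big(|\xi|_R+|\xi'|_R\big)\,|\xi-\xi'|_R .
\end{equation}

\begin{proposition}\label{prop:cond}
Let $f$ be the conditional density of the free particles given $\FF^X_R$. Outside a negligible event, $\Omega_M$ is conditionally overwhelming for some $M\prec1$, and $f\exp(-q)$ has an $\FF_R^X$-measurable field $e_R$. This field satisfies
\[
\big\|[e_R]\big\|_p\le C_p\log(2N/R).
\]
If the ensemble is also regular with size $RN^\kappa$, then $f$ itself has field $e_R$, so the conditional law is a gas.
\end{proposition}

\begin{proof}
The assertion about $\Omega_M$ follows from the bound on $h$. Take $r=R^{3/4}$. When $x_{-R}$ and $x_{R+1}$ lie in $(-2N,2N)$, moving the free particles does not change the labelling. So $f$ is the Gibbs density with the other eigenvalues frozen, written in the unfolded variables. Put
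\[
g_z(s)=\frac{\Phi'(z)}{\Phi(z)-\Phi(s)}=\frac1{z-s}+\partial_1\KK(z,s)
\]
and
\[
e(z)=\mathfrak m(z)-\sum_{j\text{ free}}g_z(x_j)+\int_{-R}^R\partial_1\KK(z,s)\,ds+\log\frac{R+z}{R-z}+\Big(\frac1\beta-\frac12\Big)\frac{\Phi''(z)}{\Phi'(z)} .
\]
The free particles cancel from the first two terms. Thus $e$ is $\FF_R^X$-measurable, and it is analytic for $|\Re z|<R-M-1$, $|z|<5N$. We take $e_R=\omega e$.

For an inner label $i$ and rigid $x$, differentiation gives
\begin{align*}
\beta^{-1}\partial_i\big(\log f+\beta H_{e_R}\big)&=\sum_j\partial_1\KK(x_i,x_j)-\int_{-R}^R\partial_1\KK(x_i,s)\,ds\\
&=\sum_j\partial_1\partial_2\KK(\gamma_i,\gamma_j)\,\xi_j+\Op(RN^{-3}).
\end{align*}
For $i\in W$ this differs from $\beta^{-1}\partial_iq$ by $\Op(r_1/N^2)=\Op(\eta/R)$. For $i\notin W$ it is $\Op(1/R)$, and there $1/R\le r/D_i^2$. Integrating along segments proves (\ref{eq:gas}) for $f\exp(-q)$. If the size is at least $RN^\kappa$, then $\partial_1\partial_2\KK=O(\eta/R^2)$, and (\ref{eq:gas}) holds for $f$.

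It remains to bound $e$. Let $d=d(t)\ge r/2$, $|z-t|=d/2$ and $y=\Im z>0$. Then
\[
e(z)=\big(\mathfrak m(z)+\ii\pi\big)-\Big(\sum_{j\text{ free}}g_z(x_j)-\int_{-R}^Rg_z\Big)+O(1/N).
\]
The second bracket equals $\int_{-R}^Rg_z'h+O(M^2/d^2)$. Integrate by parts once more, using the primitive $\int_{\Re z}^sh$. Since $|g_z^{(j)}(s)|\le C|z-s|^{-1-j}$ for $j=1,2$, the bound (\ref{eq:h}) yields
\[
\|e(z)\|_p\le\frac{C_p}y\log\frac{2N}y\le\frac{C_p\,d}{y^2}\log\frac{2N}d .
\]
The lower half of the circle is symmetric. On the circle the factor $(1-4(z-t)^2/d^2)^2$ has modulus $16y^2/d^2$. Cauchy's formula for its product with $e$ therefore gives
\[
\|e^{(j)}(t)\|_p\le C_{p,j}\,d^{-1-j}\log(2N/d),\qquad j\ge0 .
\]
Integrating in $t$ proves the bound on $[e_R]$. Sobolev's inequality on unit intervals and Markov's inequality show that $e_R$ is a field with overwhelming probability.
\end{proof}

\section{Transport maps}\label{s:transport}

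Call a smooth function $\psi$ on $\R$ \emph{slow} if $\psi^{(j)}\prec r^{-j}$ for $0\le j\le3$. Then $T_\psi=\mathrm{id}+\psi$ is an increasing diffeomorphism, and we let it act on configurations coordinatewise. Its Jacobian $J_\psi(x)=\prod_i(1+\psi'(x_i))$ satisfies
\begin{equation}\label{eq:J}
\partial_i\log J_\psi\prec r^{-2}.
\end{equation}
For a given field $e$ put $G_\psi=H_e\circ T_\psi-H_e$. With $\bar\psi=\psi1_{[-R,R]}$, define
\[
\LL\psi(t)=\frac d{dt}\,\mathrm{p.v.}\!\int_{-R}^R\frac{\psi(s)}{t-s}\,ds=\mathrm{p.v.}\!\int_\R\frac{\bar\psi(t)-\bar\psi(s)}{(t-s)^2}\,ds .
\]

\subsection{Single particle estimates}

\begin{lemma}\label{lem:force}
Let $\psi$ be slow and let $x,x'$ be rigid. Assume that $x,x'$ differ only at inner labels, or that $\psi=0$ on $\{d\le r\}$. Then
\[
G_\psi(x')-G_\psi(x)=\sum_i\big(\LL\psi(\gamma_i)+\Op(R^{-5/4})\big)(x_i'-x_i).
\]
\end{lemma}

\begin{proof}
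We have
\[
G_\psi(x)=-\sum_{i<j}\log(1+\psi[x_i,x_j])+\sum_i\big(U(T_\psi x_i)-U(x_i)\big).
\]
The derivatives of $\psi[\cdot,\cdot]$ of order $j\le2$ are $\Op(r^{-1-j})$. Hence $\partial_i$ of the pair term is $-\int_{-R}^R\partial_1\psi[\gamma_i,s]\,ds+\Op(Rr^{-3})$. Likewise $\partial_i$ of the last sum is $(\psi U')'(\gamma_i)+\Op(r^{-2})$, and $(\psi e)'\prec r^{-2}$. Under either assumption, near the sites of the particles that move,
\[
\psi(t)\,\omega(t)\log\frac{R+t}{R-t}-\int_{-R}^R\psi[t,s]\,ds=\mathrm{p.v.}\!\int_{-R}^R\frac{\psi(s)}{t-s}\,ds .
\]
Thus $\partial_iG_\psi=\LL\psi(\gamma_i)+\Op(R^{-5/4})$. Integrate from $x$ to $x'$.
\end{proof}

\begin{proposition}\label{prop:flat}
Let $\nu$ be a gas with field $\tilde e$, and let $e$ be another field. There is a slow function $v$, depending linearly on $e-\tilde e$, such that the image $T_v\nu$ is a gas with field $e$ and
\begin{equation}\label{eq:v}
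R\sup_{|t|\le R/4}|v'|+\frac1R\int|v|\le C\,[e-\tilde e].
\end{equation}
\end{proposition}

\begin{proof}
Let $v_0$ be the solution of $\LL v_0=e-\tilde e$ from Lemma \ref{lem:inv}, and put $v=\omega v_0$. Then $v$ is slow and satisfies (\ref{eq:v}). The difference $v-v_0$ is $\Op(1)$ and is supported in $\{0\le d\le r\}$. So $\LL v=e-\tilde e+\Op(r/D^2)$ on $\{d\ge2r\}$.

If $g$ is the density of $\nu$, the density of $T_v\nu$ at $y=T_vx$ is $g(x)/J_v(x)$. Let $y$ and $y'=T_vx'$ be rigid and differ only at inner labels. By Lemma \ref{lem:force}, up to errors allowed in (\ref{eq:gas}),
\[
H_{\tilde e}(x')-H_{\tilde e}(x)=H_{\tilde e}(y')-H_{\tilde e}(y)-\sum_i\int_{y_i}^{y_i'}(e-\tilde e)=H_e(y')-H_e(y).
\]
By (\ref{eq:J}), the Jacobian also contributes an allowed error.
\end{proof}

\subsection{Gaussian directions}

For compactly supported $\vfi$ put $\EE(\vfi)=\frac12\iint_{\R^2}\vfi[s,t]^2\,ds\,dt$. If the support lies in $(-R,R)$, then $\EE(\vfi)=\int\vfi\,\LL\vfi$.

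\begin{lemma}\label{lem:gauss}
Let $f$ have a field, and let $\vfi$ be slow and supported in $[-R/2,R/2]$. There is a number $c_\vfi\prec1$ such that the function $A(x)=\beta c_\vfi+\beta\sum_i\LL\vfi(\gamma_i)\xi_i$ satisfies, for rigid $x$ and $t\prec1$,
\begin{align}
f(T_{t\vfi}x)\,J_{t\vfi}(x)&=f(x)\exp\big\{-tA(x)-\tfrac12\beta\EE(\vfi)t^2+\Op(\eta)\big\},\label{eq:g1}\\
A(T_{t\vfi}x)&=A(x)+\beta\EE(\vfi)t+\Op(\eta).\label{eq:g2}
\end{align}
If $f$ is the density of a gas $\mu$, then the total variation distance between $\mu$ and $T_\vfi\mu$ is at most $C\EE(\vfi)^{1/2}+\Op(N^{-\kappa})$.
\end{lemma}

\begin{proof}
We first expand $t\mapsto G_{t\vfi}(\gamma)$. Its derivative at $0$ is
\[
c_\vfi=-\sum_{i<j}\vfi[\gamma_i,\gamma_j]+\sum_i\vfi(\gamma_i)U'(\gamma_i).
\]
The midpoint rule replaces both sums by integrals over $[-R,R]$, with error $\Op(1)$. The double integral cancels the logarithmic part of $U'$, and $\int\vfi e\prec1$. So $c_\vfi\prec1$. For $t\prec1$ the second derivative is
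\[
\frac12\iint_{[-R,R]^2}\vfi[s,u]^2\,ds\,du+\int\vfi(s)^2\Big(\frac1{R+s}+\frac1{R-s}\Big)ds+\Op(R^2r^{-3}),
\]
which equals $\EE(\vfi)+\Op(\eta)$. Lemma \ref{lem:force} passes from $\gamma$ to $x$. Also $\log J_{t\vfi}\prec R/r^2$, because $\int\vfi'=0$. Together with (\ref{eq:gas}) this proves (\ref{eq:g1}).

Since $\LL\vfi\prec r^{-1}$ and $(\LL\vfi)'\prec r^{-2}$, we have $\sum_i\LL\vfi(\gamma_i)\vfi(x_i)=\EE(\vfi)+\Op(R/r^2)$. This gives (\ref{eq:g2}).

Finally, the left side $f_t$ of (\ref{eq:g1}) is the density of $T_{t\vfi}^{-1}\mu$. On rigid configurations
\[
\sqrt{f_0f_1}=f_{1/2}\exp\{-\beta\EE(\vfi)/8+\Op(\eta)\}.
\]
Hence $\int\sqrt{f_0f_1}\ge1-\beta\EE(\vfi)/8-\Op(\eta)$. The total variation distance in question is at most $(2-2\int\sqrt{f_0f_1})^{1/2}$.
\end{proof}

\section{Boundary layer}\label{s:layer}

We now show that the field almost determines the law of $x_W=(x_i)_{i\in W}$, whatever the density does near $\pm R$.

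\begin{proposition}\label{prop:swap}
Let $f$ and $g$ have the same number of particles and the same field, and let $M\prec1$. Uniformly over nonnegative functions $A,B$ of $x_W$,
\[
\int_{\Omega_M}Af\int_{\Omega_M}Bg\le(1+\Op(\eta))\int Bf\int Ag .
\]
\end{proposition}

\begin{proof}
We push one configuration to the right in the interior, push the other to the right in the layer, and take their minimum and maximum. Assume $M\ge1$, and let $\psi,\chi$ be the barriers of Lemma \ref{lem:barrier}. Put
\[
S=T_{3M\psi},\qquad T=T_{K\chi},
\]
where $3M\le K\prec1$ will be chosen below. For $x,y\in\Omega_M$ define
\[
x'=Sx\wedge Ty,\qquad z=T^{-1}(Sx\vee Ty),\qquad y'=S^{-1}z,\qquad u=z-y\ge0 .
\]
We have $x\wedge y\le x'\le Sx$ and $y\le z\le Sx\vee y$. So $x',z,y'\in\Omega_{CM}$, where \emph{$C$ does not depend on $K$}.

If $i\in W$, then $Sx_i>y_i=Ty_i$. If $i$ is not inner, then $Ty_i>x_i=Sx_i$. Therefore
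\begin{equation}\label{eq:swap}
(x_i',y_i')=(y_i,x_i)\ \text{ for }i\in W,\qquad (x_i',y_i',z_i)=(x_i,y_i,y_i)\ \text{ for non-inner }i .
\end{equation}
Note that $Sx_i-x_i'=Tz_i-Ty_i\in[0,2u_i]$ and $z\ge T^{-1}Sx$. With the upper bounds on $\psi$ and $\chi$, this gives
\begin{equation}\label{eq:moves}
|x_i'-x_i|+|y_i'-y_i|\le3u_i+CM\sqrt{D_i/r_1},\qquad y_i'-x_i\ge-CK\sqrt{r/D_i}.
\end{equation}

Let $H$ be the energy of the common field. Convexity of $-\log$ implies $H(a\wedge b)+H(a\vee b)\le H(a)+H(b)$ for ordered $a,b$. Apply this to $Sx$ and $Ty$, whose maximum is $TSy'$. We obtain
\begin{equation}\label{eq:sub}
H(x)+H(y)-H(x')-H(y')\ge\big(G_{3M\psi}(y')-G_{3M\psi}(x)\big)+\big(G_{K\chi}(z)-G_{K\chi}(y)\big).
\end{equation}
Lemma \ref{lem:force} applies to both brackets, with total error $\Op(R^{-1/4})$. We will use that $\sqrt{r/r_1}\prec R^{-1/16}\le\eta$.

The main term of the first bracket is $3M\sum_i\LL\psi(\gamma_i)(y_i'-x_i)$. The $O(r)$ labels with $d(\gamma_i)\le4r$ contribute $\Op(\sqrt{r/r_1})$. At the other labels $0\le\LL\psi\le C(Dr_1)^{-1/2}$. By (\ref{eq:moves}) their contribution is at least $-CMK\sqrt{r/r_1}\sum_iD_i^{-1}$. So the first bracket is at least $-\Op(\eta)$.

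The main term of the second bracket is $K\sum_i\LL\chi(\gamma_i)u_i$. Here $0\le u_i\le CM$ and $\sum_i\sqrt r\,(D_i+r_1)^{-3/2}\le C\sqrt{r/r_1}$. So the second bracket is at least $cK\sum_irD_i^{-2}u_i-\Op(\eta)$.

By (\ref{eq:swap}) we may apply (\ref{eq:gas}) to $f$ at $x,x'$ and to $g$ at $y,y'$. Let $M_1\prec1$ bound the implied factors in (\ref{eq:gas}) on $\Omega_{CM}$. It does not depend on $K$. Using (\ref{eq:moves}), (\ref{eq:sub}) and $\sum_irD_i^{-2}\sqrt{D_i/r_1}\le C\sqrt{r/r_1}$, we find
\[
f(x')g(y')\ge f(x)g(y)\exp\Big\{(c\beta K-3M_1)\sum_i\frac r{D_i^2}\,u_i-\Op(\eta)\Big\}.
\]
Choose $K=3M+3M_1/(c\beta)$. By (\ref{eq:swap}),
\begin{equation}\label{eq:point}
(Af)(x)\,(Bg)(y)\le(1+\Op(\eta))\,(Bf)(x')\,(Ag)(y').
\end{equation}

Extend all functions by zero to unordered vectors. Let $f_1$, $f_2$ and $f_4$ be the densities of the images of $1_{\Omega_M}Af$ under $S$, of $1_{\Omega_M}Bg$ under $T$, and of $Ag$ under $TS$. By (\ref{eq:J}), the Jacobian ratios $J_{3M\psi}(y')/J_{3M\psi}(x)$ and $J_{K\chi}(z)/J_{K\chi}(y)$ are $1+\Op(\eta)$. Thus (\ref{eq:point}) is the hypothesis of Theorem \ref{thm:four} with $f_3=(1+\Op(\eta))Bf$. The conclusion of that theorem is the proposition.
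\end{proof}

\begin{corollary}\label{cor:swap}
\textup{(a)} For two gases with the same number of particles and the same field, the laws of $x_W$ are within $\Op(\eta)$ in total variation.

\textup{(b)} Let $W'=\{i:d(\gamma_i)\ge2r_1\}$, and let $j\prec1$ be an integer. Under any gas, the laws of $(x_i)_{i\in W'}$ and $(x_{i-j}+j)_{i\in W'}$ are within $\Op(\eta)$ in total variation.
\end{corollary}

\begin{proof}
For (a) take $B=1$ and let $A$ be an indicator. For (b) let $j>0$. Compare $(x_{j+1},\dots,x_k)$ given the first $j$ particles with $(x_1+j,\dots,x_{k-j}+j)$ given the last $j$. By (\ref{eq:freeze}) these gases have the same field. Apply (a) and average over the conditions. Translating both by $-j$ gives the statement for $-j$.
\end{proof}

\section{The uniform phase}\label{s:phase}

Corollary \ref{cor:swap} handles integer translations. The next proposition treats the fractional part, which is where the exponent $2/\beta$ arises.

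\begin{proposition}\label{prop:phase}
Let $\mu$ be a gas at scale $R$, let $R^{3/4}\le L\le R/1000$, and let $v$ be slow. Then
\[
\TV_L(\mu,T_v\mu)\le CL\sup_{|t|\le3L}|v'|+C(L/R)^{2/\beta}+\Op(N^{-\kappa}).
\]
\end{proposition}

\begin{proof}
Suppose first that $v$ is a constant $s\prec1$. Put $b=\log(R/(6L))$. Let $\vfi$ equal $1$ for $|t|\le3L$ and $0$ for $|t|\ge R/2$. In between, let it be a linear function of $\log|t|$ with slope $-1/(b-1)$, mollified on unit scale in $\log|t|$. Then $\vfi$ is slow and $|\LL\vfi(t)|\le C/(|t|+L)$.

The energy $\EE(\vfi)$ is $\pi$ times the Dirichlet integral of the harmonic extension of $\vfi$ to the upper half plane. Comparison with the radial extension gives $\EE(\vfi)\le\pi^2/(b-1)$. The pairs of points with ratio in $(1,2)$ give $\EE(\vfi)\ge c/b$. Hence $\tau=1/(\beta\EE(\vfi))$ satisfies
\begin{equation}\label{eq:tau}
c\le\tau\prec1,\qquad\exp(-2\pi^2\tau)\le C(L/R)^{2/\beta}.
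\end{equation}

Let $\mathsf g$ be the centered Gaussian density of variance $\tau$. Let $\zeta=\tau A$, with $A$ from Lemma \ref{lem:gauss}. For rigid $x$ and $t\prec1$ we have $\zeta(x)\prec1$, and that lemma gives
\begin{equation}\label{eq:bal}
\mathsf g\big(\zeta(T_{t\vfi}x)-t\big)\,f(T_{t\vfi}x)\,J_{t\vfi}(x)=(1+\Op(\eta))\,\mathsf g(\zeta(x)+t)\,f(x),
\end{equation}
where $f$ is the density of $\mu$.

Let $0\le F\le1$ depend on the points in $(-2L,2L)$, and write $F^t(x)=F(x+t)$. Choose an integer $M_2\prec1$ so large that the Gaussian tails omitted below are $O(\eta)$ on an overwhelming event. Substitute $T_{t\vfi}x$ for $x$, and use (\ref{eq:bal}) and $F\circ T_{t\vfi}=F^t$. This gives
\[
\mu(F)=\int_{-M_2}^{M_2}\mu\big(\mathsf g(\zeta-t)F\big)\,dt+O(\eta)=\int_{-M_2}^{M_2}\mu\big(\mathsf g(\zeta+t)F^t\big)\,dt+\Op(\eta).
\]

Restricting the sum in $\zeta$ to $W'$ changes it by $\Op(r_1/R)$. Replacing $\xi_i$ by $\xi_{i-j}$ in the restricted sum, with $j\prec1$, changes it by $\Op(R/r^2)$, as summation by parts shows. So Corollary \ref{cor:swap}(b) yields, for $t\in[0,1]$ and integers $|j|\le M_2$,
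\[
\mu\big(\mathsf g(\zeta+t+j)F^{t+j}\big)=\mu\big(\mathsf g(\zeta+t+j)F^t\big)+\Op(\eta).
\]
Sum over $j$. By Poisson summation, $\sum_{j\in\mathbb Z}\mathsf g(\cdot+j)=1+O(\exp(-2\pi^2\tau))$. With (\ref{eq:tau}) we get
\begin{equation}\label{eq:avg}
\mu(F)=\int_0^1\mu(F^t)\,dt+O\big((L/R)^{2/\beta}\big)+\Op(\eta).
\end{equation}
If $F$ depends only on $(-L,L)$, then (\ref{eq:avg}) applies to both $F$ and $F^s$. The two integrals agree up to $\Op(\eta)$, again by Corollary \ref{cor:swap}(b). This proves the proposition for constant $v$.

For general $v$, multiply $v-v(0)$ by a smooth cutoff at scale $L$ that equals $1$ on $[-2L,2L]$ and vanishes outside $[-3L,3L]$. The product $\tilde v$ is slow, and $\EE(\tilde v)^{1/2}\le CL\sup_{|t|\le3L}|v'|$. The configurations $T_vx$ and $T_{\tilde v}x+v(0)$ coincide in $(-L,L)$. Apply the last statement of Lemma \ref{lem:gauss} to $\tilde v$, and then the constant case to $v(0)$.
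\end{proof}

\begin{corollary}\label{cor:comp}
Let $\mu,\nu$ be gases at scale $R$ with fields $e,\tilde e$, and let $R^{3/4}\le L\le R$. If they have the same number of particles, then
\[
\TV_L(\mu,\nu)\le C\big(1+[e-\tilde e]\big)(L/R)^\theta+\Op(N^{-\kappa}).
\]
In all cases $\TV_L(\mu,\nu)\prec(L/R)^\theta+N^{-\kappa}$.
\end{corollary}

\begin{proof}
We may assume $L\le R/1000$. Take $v$ from Proposition \ref{prop:flat}. Corollary \ref{cor:swap}(a) compares $\mu$ with $T_v\nu$. Proposition \ref{prop:phase} and (\ref{eq:v}) compare $T_v\nu$ with $\nu$. If the particle numbers differ, first condition on the surplus particles as in (\ref{eq:freeze}).
\end{proof}

\section{Short windows}\label{s:short}

We remove the term $N^{-\kappa}$ from Corollary \ref{cor:comp} by induction on the scale.

\begin{proposition}\label{prop:short}
If $N^{32\kappa}\le L\le R\le N$, then any two gases $\mu,\nu$ at scale $R$ satisfy $\TV_L(\mu,\nu)\prec(L/R)^\theta$.
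\end{proposition}

\begin{proof}
We first check that conditioning preserves gases. Let $\mu$ have field $e$, and let $\rho\le R/2$ be a scale. Write $\mu_x$ for the law of the particles in $(-\rho,\rho)$ given that the others are those of $x$. Put
\[
e_x(t)=e(t)+\sum_{|x_j|\ge\rho}\frac1{t-x_j}-\int_{\rho<|s|<R}\frac{ds}{t-s}.
\]
By (\ref{eq:gas}), the ratio of the densities of $\mu_x$ at two rigid configurations $z,z'$ in $(-\rho,\rho)$ is that of the log-gas with $U'=\log\frac{\rho+t}{\rho-t}-e_x$, up to a factor
\begin{equation}\label{eq:fac}
\exp\Op\Big(\frac\eta R\sum_i|z_i-z_i'|\Big).
\end{equation}
For rigid $x$, summation by parts gives $e_x^{(j)}(t)\prec(\rho-|t|)^{-1-j}$. So outside a negligible event $\mu_x$ is a gas at scale $\rho$, whose field is a cutoff of $e_x$.

We now argue by induction on a fixed integer $l$ with $R\le LN^{l\kappa}$. If $R\le LN^\kappa$, the claim is Corollary \ref{cor:comp}. Otherwise let $\rho=RN^{-\kappa}\ge L$. The induction hypothesis applies at every scale in $[L,\rho]$. Let $0\le F\le1$ depend on the points in $(-L,L)$.

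Let $x,y$ lie outside the negligible sets for $\mu,\nu$, and suppose that they have the same points in $(-s,s)$, where $2\rho\le s\le R/2$. We claim that
\begin{equation}\label{eq:far}
\mu_x(F)-\nu_y(F)\prec\frac\rho s\Big(\frac L\rho\Big)^\theta .
\end{equation}
The two gases have the same number of particles, and $e_x-e_y\prec1/s$ on $(-\rho,\rho)$. Choose $M\prec1$ so that $\Omega_M$ is overwhelming for both. By (\ref{eq:fac}), the function $\Psi=\log(d\nu_y/d\mu_x)$ satisfies
\begin{equation}\label{eq:lip}
\Psi(z)-\Psi(z')\prec s^{-1}\sum_i|z_i-z_i'|
\end{equation}
for configurations of $\Omega_M$ contained in $(-\rho,\rho)$.

If the oscillation of $\Psi$ on this set exceeds $1$, then $1\prec\rho/s$, and (\ref{eq:far}) is the induction hypothesis. Otherwise $G=1_{\Omega_M}\exp\Psi$ is bounded by a constant, and $\nu_y(F)-\mu_x(F)$ equals $\Cov_{\mu_x}(F,G)$ up to $O(N^{-p})$ for every $p$. Apply (\ref{eq:cov}) under $\mu_x$. Let $\FF_j$ be generated by the particles outside $(-2^jL,2^jL)$ as long as $2^jL\le\rho/2$, and let the last $\sigma$-field be trivial. The conditional laws are gases, so the induction hypothesis gives $\|F_j-\mu_x(F)\|_2\prec2^{-j\theta}$. By (\ref{eq:lip}), $\|G-G_j\|_2\prec2^jL/s$. Since $\theta\le1$, summing over $j$ proves (\ref{eq:far}).

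Let $s_j=2^j\rho$ for those $j\ge1$ with $s_j\le R/2$. Corollary \ref{cor:comp} gives $\TV_{s_j}(\mu,\nu)\prec(s_j/R)^\theta$. Reveal samples of $\mu$ and $\nu$ on the windows $(-s_j,s_j)$ in increasing order. As long as they agree, couple the next conditional laws maximally. The first disagreement occurs at step $j$ with probability at most $2\TV_{s_j}(\mu,\nu)$. On that event use (\ref{eq:far}) with $s=s_{j-1}$, or the induction hypothesis if $j=1$. If there is no disagreement, use (\ref{eq:far}) with the largest $s_j$. We obtain
\[
\mu(F)-\nu(F)\prec\Big(\frac L\rho\Big)^\theta\Big(\frac\rho R+\sum_j\Big(\frac{s_j}R\Big)^\theta\frac\rho{s_j}\Big)\prec\Big(\frac LR\Big)^\theta .
\]
At most $\lceil1/\kappa\rceil$ induction steps are needed.
\end{proof}

\section{Long windows}\label{s:long}

When $L=N^{1-o(1)}$, errors of size $N^{-\kappa+o(1)}$ are harmless. On the other hand, we cannot afford a factor $N^{o(1)}$ in the main term, and the weight $\exp q$ must be kept.

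\begin{proposition}\label{prop:long}
Let $X$ and $Y$ be independent and regular, with sizes $N$ and $N^2$. If $L=N^{1-o(1)}$ and $L/N\to0$, then $\TV_L(X,Y)\le C(L/N)^{\theta-\eps}$ for every fixed $\eps\in(0,\theta)$ and large $N$.
\end{proposition}

\begin{proof}
We may take $L$ to be an integer. Put $\ell=\log(N/L)$, and choose $R=2^lL$ with $R/N\asymp(L/N)^{\eps/2}$. All errors $\Op(N^{-\kappa})$ are eventually smaller than $L/N$, and we omit them.

Apply Proposition \ref{prop:cond} to both processes with the same $N$. For $0\le j\le l$, let $\FF_j$ be generated by $\FF_R^X$ and $\FF^Y_{2^jL}$. Given $\FF_l$, the free particles of $X$ have a density $f$ such that $f\exp(-q)$ has a field $e$. Those of $Y$ form a gas with a field $\tilde e$. Both $[e]$ and $[\tilde e]$ have $L^p$ norms at most $C_p\ell$.

Take $v$ from Proposition \ref{prop:flat}, and let $Z$ be the image under $T_v$ of the free particles of $Y$. Given $\FF_l$, it is a gas with field $e$. By (\ref{eq:xi}) and (\ref{eq:v}), the $L^p$ norms of $|\xi(X)|_R$ and $|\xi(Z)|_R$ are at most $C_p\ell$. Hence (\ref{eq:q}) and Markov's inequality with large $p$ give
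\[
\mathbb P(|q(X)|>1)+\mathbb P(|q(Z)|>1)\le C_p(\ell R/N)^{2p}\le CL/N .
\]

Let $0\le F\le1$ depend on the points in $(-L,L)$. Put $\tilde F=F(Z)$, and let $G$ be the exponential of $q(Z)$ truncated to $[-1,1]$. Conditionally on $\FF_l$, apply Proposition \ref{prop:swap} to $f\exp(-q)$ and the density of $Z$, with
\[
B=1_{\{|q|\le1\}}\exp q,\qquad A=FB .
\]
Divide by $\ev[G\mid\FF_l]\ge\exp(-1)$ and take expectations. This yields
\begin{equation}\label{eq:top}
\ev F(X)\le\ev\tilde F+C\,\ev|\Cov(\tilde F,G\mid\FF_l)|+CL/N .
\end{equation}

Let $\rho=2^jL$. Given $\FF_j$, the function $v$ is fixed, and the particles of $Y$ with labels in $(-\rho,\rho]$ form a gas at scale $\rho$. The size of its field has $L^2$ norm at most $C\ell$. Remove $T_v$ by Proposition \ref{prop:phase} and (\ref{eq:v}). Then use Corollary \ref{cor:comp} to compare this gas with the one obtained from an independent copy of $Y$. We get
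\begin{equation}\label{eq:Fj}
\big\|\ev[\tilde F\mid\FF_j]-\ev F(Y)\big\|_2\le C\ell\,2^{-j\theta},\qquad0\le j\le l,
\end{equation}
where the cases $2^j<1000$ are trivial.

Next resample these particles given $\FF_j$, obtaining $Y'$ and $Z'$. Since $v'\prec R^{-3/4}$, outside a negligible event
\[
|\xi(Z)-\xi(Z')|_R\le2^{j-l}\big(|\xi(Y)|_\rho+|\xi(Y')|_\rho+1\big).
\]
By (\ref{eq:q}) and (\ref{eq:xi}), $\|G-\ev[G\mid\FF_j]\|_2\le C\ell^22^{j-l}$. Insert this and (\ref{eq:Fj}) into (\ref{eq:cov}). Then (\ref{eq:top}), together with (\ref{eq:Fj}) for $j=l$, gives
\[
\ev F(X)-\ev F(Y)\le C\ell^42^{-l\theta}\le C\ell^4(L/N)^{\theta-\eps/2}\le C(L/N)^{\theta-\eps}.
\]
Take the supremum over $F$.
\end{proof}

\section{The lower bound}\label{s:lower}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
By monotonicity in the window it suffices to treat small $t$. For our choice of $m$, the points $\lambda_i/n$ form a $\beta$-ensemble with the fixed potential $V_0(x)=x-(\alpha-1)\log x$. It is convex and one-cut, with two soft edges. It can be replaced by a smooth convex potential on $\R$ that agrees with it near the support, at an exponentially small cost in total variation \cite[Proposition 2.1]{BG}.

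We use the central limit theorem for such ensembles \cite{Joh,BLS}. For smooth compactly supported $u$, the centered sum $\sum_iu(\lambda_i/n)$ converges in law to a Gaussian with variance
\begin{equation}\label{eq:clt}
\frac1{2\beta}\sum_{k\ge1}ku_k^2,\qquad u_k=\frac2\pi\int_0^\pi u(\alpha+1+2\sqrt\alpha\cos\vartheta)\cos k\vartheta\,d\vartheta .
\end{equation}

We also need the mean. Take $G=1$ in (\ref{eq:loop}). Since $P=\Xi(\Xi-2\pi\ii\sigma)$, Lemma \ref{lem:Lag} and Cauchy's estimate for $\Xi'$ give
\[
-2\pi\ii\,\sigma(z)\,\ev\,\Xi(z)=\Big(\frac2\beta-1\Big)s_-'(z)+\frac{2s_-(z)}{\beta z}+O\big((\Im z)^{-2}\big),\qquad |z-E|<b/2 .
\]
So $n\,\ev\,\Xi(nw)$ converges for $w$ near $x_0$ in the upper half plane. It is bounded by $C/\Im w$, so the boundary values converge as distributions. Write $\sigma_\infty(x)=\lim\sigma(nx)$. For $u$ supported near $x_0$, Stieltjes inversion gives
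\begin{equation}\label{eq:mean}
\ev\sum_iu(\lambda_i/n)-\int u(\lambda/n)\sigma(\lambda)\,d\lambda\longrightarrow\int u(x)\,\frac{(\alpha-1)/x-2/\beta}{4\pi^2x\,\sigma_\infty(x)}\,dx .
\end{equation}
By assumption the last fraction does not vanish at $x_0$.

Let $L/N\to t$, and let $g$ be smooth with $g'$ supported in $(-1,1)$. The functions $x\mapsto g(L^{-1}\int_E^{nx}\sigma)$ converge smoothly to a function $u$, and they differ from it only near $x_0$. By (\ref{eq:h}), the difference has no effect on the limits (\ref{eq:clt}) and (\ref{eq:mean}). We make two choices of $g$.

First let $g\ge0$ be a nonzero bump, and put
\[
F_1=\sin\Big(\sum_{x\in X}g(x/L)-L\int g\Big).
\]
Here $|u_k|\le C\min(t,k^{-2}t^{-1})$, so (\ref{eq:clt}) is bounded. The limit in (\ref{eq:mean}) has modulus of order $t$. Therefore $\lim|\ev F_1|\asymp t$.

Next let $g$ increase from $0$ to $1$, and put
\[
F_2=\exp\Big(2\pi\ii\sum_{x\in X}g(x/L)\Big).
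\]
Points outside $(-L,L)$ contribute integers to the sum, so $F_2$ depends only on the window. Let $\vartheta_0\in(0,\pi)$ correspond to $x_0$. Integration by parts gives $u_k=\frac2{\pi k}(\sin k\vartheta_0+O(kt))$ and $|u_k|\le Ck^{-2}t^{-1}$. So (\ref{eq:clt}) equals $(\beta\pi^2)^{-1}\log(1/t)+O(1)$, and $\lim|\ev F_2|\asymp t^{2/\beta}$.

The functionals $F_1,F_2$ depend only on $L$. Evaluate them on larger ensembles with $L/N\to t'$, apply Theorem \ref{thm:main}, and let $t'\to0$. This shows that their expectations under $\Sineb$ tend to zero as $L\to\infty$. Since $|F_1|,|F_2|\le1$, we conclude that $\liminf\TV_{tN}(X,\Sineb)\ge c\max(t,t^{2/\beta})$.
\end{proof}

\section{Appendix}

Let $\mathsf T_j$ and $\mathsf U_j$ be the Chebyshev polynomials, with $\mathsf U_{-1}=0$. We use the classical formulas, valid for $|t|<1$ and $j\ge0$,
\begin{equation}\label{eq:cheb}
\mathrm{p.v.}\!\int_{-1}^1\frac{\sqrt{1-s^2}\,\mathsf U_j(s)}{t-s}\,ds=\pi\mathsf T_{j+1}(t),\qquad
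\mathrm{p.v.}\!\int_{-1}^1\frac{\mathsf T_j(s)\,ds}{(s-t)\sqrt{1-s^2}}=\pi\mathsf U_{j-1}(t).
\end{equation}
In particular $\LL(R^2-t^2)^{1/2}=\pi$ and $\LL(R^2-t^2)^{-1/2}=0$ on $(-R,R)$.

\begin{lemma}\label{lem:inv}
Let $e$ be a field, and let $I(t,s)=\int_0^1e(t+u(s-t))\,du$. On $(-R,R)$ the function
\[
v_0(t)=\frac{\sqrt{R^2-t^2}}{\pi^2}\int_{-R}^R\frac{I(t,s)}{\sqrt{R^2-s^2}}\,ds
\]
solves $\LL v_0=e$ and satisfies $v_0^{(j)}\prec d^{-j}$ for $0\le j\le3$. Moreover,
\[
R\sup_{|t|\le R/4}|v_0'|+R^{-1}\int_{-R}^R|v_0|\le C[e].
\]
\end{lemma}

\begin{proof}
For $R=1$ and $e=\mathsf U_j$, the formulas (\ref{eq:cheb}) give $v_0=\sqrt{1-t^2}\,\mathsf U_j/(\pi(j+1))$ and $\LL v_0=e$. The general case follows by scaling and expansion. The same computation shows that $\int v_0=\pi^{-1}\int e\sqrt{R^2-t^2}\,dt$. The map $e\mapsto v_0$ preserves positivity, so $\int|v_0|\le CR[e]$.

By concavity, $d(t+u(s-t))\ge(1-u)d(t)+ud(s)$. Hence
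\[
\partial_t^jI(t,s)\prec d(t)^{-j}\int_0^1\frac{du}{(1-u)d(t)+ud(s)}\le C\,d(t)^{-j-a}d(s)^{a-1}
\]
for both $a=1/4$ and $a=3/4$. Use $a=3/4$ where $d(s)\le d(t)$ and $a=1/4$ elsewhere. Integration in $s$ then gives $v_0^{(j)}\prec d^{-j}$.

On $[-R/2,R/2]$ we have $R|e|+R^2|e'|\le C[e]$. Thus for $|t|\le R/4$,
\[
|I|+R|\partial_tI|\le\frac CR\Big([e]+\Big|\int_0^s|e|\Big|\Big).
\]
By Fubini's theorem, the integral of the right side against $(R^2-s^2)^{-1/2}ds$ is at most $C[e]/R$. This bounds $v_0'$.
\end{proof}

\begin{lemma}\label{lem:barrier}
There are smooth functions $\psi,\chi\ge0$ on $\R$, with $|\psi^{(j)}|+|\chi^{(j)}|\le Cr^{-j}$ for $0\le j\le3$, such that
\begin{align*}
&\psi=0\ \text{on }\{d\le3r\},&&\psi\ge1\ \text{on }\{d\ge r_1/2\},&&\psi\le C\sqrt{D/r_1},\\
&\chi\ge1\ \text{on }\{d\le3r\},&&\chi=0\ \text{on }\{d\ge r_1/2\},&&\chi\le C\sqrt{r/D}.
\end{align*}
Furthermore $|\LL\psi|\le C(Dr_1)^{-1/2}$ on $\R$, $\LL\psi\ge0$ on $\{d>4r\}$, and
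\[
\LL\chi\ge c\,rD^{-2}-C\sqrt r\,(D+r_1)^{-3/2}\qquad\text{on }\{d\ge2r\}.
\]
\end{lemma}

\begin{proof}
We start with an elementary bound. Let $a=\pm1/2$. Suppose that $g$ is smooth, vanishes on $\{d\le b\}$ for some $b>0$, and satisfies $|g^{(j)}|\le Cd^{a-j}$ on $(-R,R)$ for $j\le2$. Then
\begin{equation}\label{eq:elem}
|\LL g(t)|\le C\max(d(t),b)^{a-1}.
\end{equation}
To see this, split the integral at $|s-t|=\max(d(t),b)/2$. Use the bound on $g''$ in the near part and the bound on $g$ in the far part.

Let $w=(R^2-t^2)/R$, so that $d\le w\le2d$ on $[-R,R]$. Fix a smooth concave function $\Theta$ on $[0,\infty)$ that equals the identity on $[0,1]$ and is constant on $[2,\infty)$.

Put $\psi_0=\Theta(\sqrt{w/r_1})$ on $[-R,R]$. Concavity and $\LL\sqrt w>0$ imply $\LL\psi_0\ge0$ on $(-R,R)$. Let $\psi$ be $2\psi_0$ times a cutoff that rises from $0$ on $\{d\le3r\}$ to $1$ on $\{d\ge4r\}$. Lowering a function away from $t$ increases its image under $\LL$ at $t$. So $\LL\psi\ge0$ on $\{d>4r\}$. The bound on $|\LL\psi|$ is (\ref{eq:elem}) for $\sqrt{r_1}\,\psi$.

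Put $u=\sqrt{r/w}$ and $\chi_0=\Theta(u)$, extended by its constant boundary value outside $(-R,R)$. On $\{d\ge2r\}$ we have $\chi_0=u$ and $\LL u=0$. Therefore
\[
\LL\chi_0(t)=\int_{-R}^R\frac{u(s)-\Theta(u(s))}{(t-s)^2}\,ds\ge\frac{cr}{d(t)^2},
\]
because $u-\Theta(u)$ is nonnegative, and is at least $1$ where $d(s)\le r/18$. Let $\chi$ be $3\chi_0$ times a cutoff that falls from $1$ on $\{d\le r_1/4\}$ to $0$ on $\{d\ge r_1/2\}$. Applying (\ref{eq:elem}) to $(3\chi_0-\chi)/\sqrt r$ gives the lower bound on $\LL\chi$. The remaining properties are immediate from the definitions.
\end{proof}

\end{document}
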